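\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\widehat{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TX}{\overline{T^*X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting Ruelle resonances of Anosov flows\\ without an escape function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Faure and Sj\"ostrand on the
density of Ruelle resonances of a smooth Anosov flow. Two Neumann series, in
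the ordinary Sobolev spaces $H^{k}$ and $H^{-k}$, reduce the resolvent to a
Hilbert--Schmidt operator. This gives at once the meromorphic continuation
and, by Jensen's formula, the bound, in spectral windows of fixed width.
\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
Nous donnons une preuve courte de la majoration de Faure et Sj\"ostrand pour
la densit\'e des r\'esonances de Ruelle d'un flot d'Anosov lisse. Elle repose
sur deux s\'eries de Neumann, dans les espaces de Sobolev usuels $H^{k}$ et
$H^{-k}$, et sur la formule de Jensen.
\end{abstract}
\end{otherlanguage}

\tableofcontents

\section{Introduction}

A hyperbolic flow stretches and folds any smooth function that it transports.
The function oscillates at finer and finer scales, and what an observer with
finite resolution sees of it relaxes towards equilibrium. The complex
frequencies of this relaxation were introduced by Pollicott and Ruelle
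\cite{Po,Ru} and are called Ruelle resonances.

Following the work of Blank, Keller and Liverani \cite{BKL} on
diffeomorphisms, resonances are usually obtained as eigenvalues in an
anisotropic space of distributions. For smooth Anosov flows this was done by
Butterley and Liverani \cite{BL}, and then by Faure and Sj\"ostrand \cite{FS}
with semiclassical methods. The main theorem of \cite{FS} states that, on a
manifold of dimension $n$, there are $o(\alpha^{n-1/2})$ resonances with
imaginary part larger than $-\beta$ and real part within $\sqrt{\alpha}$ of
$E\alpha$, as $\alpha\to+\infty$ with $E\neq0$ and $\beta$ fixed. Its proof
uses an escape function, operators of variable order, the sharp G\aa rding
inequality, a localization formula, Toeplitz quantization and the Weyl
inequalities.

Later works count in windows of fixed width around a large frequency $\omega$.
Datchev, Dyatlov and Zworski \cite{DDZ} obtained $O(\omega^{(n-1)/2})$ for
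contact flows, by refining the escape function of \cite{FS}. Faure and Tsujii
\cite{FT} obtained $O(\omega^{(n-1)/(1+\beta_0)})$ for every Anosov flow,
where $\beta_0$ is the H\"older exponent of $E_u\oplus E_s$, by developing a
wave packet calculus adapted to this regularity. Jin and Tao \cite{JT}
obtained $O(\omega^{n})$ for open hyperbolic systems.

\paragraph{An approach with ordinary Sobolev spaces:}

The aim of this paper is a proof of the theorem of \cite{FS} that needs only
the basic rules of the pseudodifferential calculus. We use no escape function,
no anisotropic space and no commutator estimate, and we do not assume the
existence of the resonances. In Section~\ref{sec:anosov} we fix the setting.
In Section~\ref{sec:phase} we cover the cotangent space by three regions,
according to the largest of the stable, unstable and neutral components of a
covector. In Section~\ref{sec:res} we solve the resolvent equation by a
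Neumann series in $H^{k}$ on the stable region, and by a second one in
$H^{-k}$ on the unstable region. What is left is a Hilbert--Schmidt operator,
whose norm is controlled by the volume of the neutral region. This yields the
continuation of the resolvent (Theorem~\ref{thm:cont}) and the bound
$o(|\omega|^{n-1})$ in windows of fixed width (Theorem~\ref{thm:main}), which
contains the bound of \cite{FS}. The contribution is the proof. The bound also
follows from \cite{FT}, whose better exponent we do not recover.

Several ideas come from earlier work. The picture in the cotangent space, and
the gain from a thin cone around the trapped set, are from \cite{FRS,FS}. The
closest precedent for our decomposition is the paper of Baladi and Tsujii
\cite{BT}, who build anisotropic spaces for diffeomorphisms from two cones,
with Sobolev exponents of opposite signs and one forbidden transition. Our two
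contraction estimates play the role of the source and sink estimates of
Dyatlov and Zworski \cite{DZ}. Guedes Bonthonneau and Lefeuvre \cite{GBL}
derive source estimates from the propagator, as we do. The parametrix given by
a time average of the propagator is used, on anisotropic spaces, in
\cite{GGHW}. Counting with a determinant and Jensen's formula is classical in
scattering theory, see \cite{DZbook,DDZ}. The step that we have not found in
the literature is the elimination in Proposition~\ref{prop:K}, which takes the
place of the anisotropic space.

\section{Anosov flows}\label{sec:anosov}

Throughout, $X$ is a smooth compact connected manifold without boundary, of
dimension $n\geq3$, with a Riemannian metric. We denote by $\phi_t$ the flow of
a smooth nowhere vanishing vector field $V$.

\begin{defn}
The flow is \textbf{Anosov} if there are a continuous invariant splitting
$TX=\mathbb{R}V\oplus E_s\oplus E_u$ and constants $c\geq1$, $\theta>0$ such
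that $D\phi_t|_{E_s}$ and $D\phi_{-t}|_{E_u}$ have norm at most
$ce^{-\theta t}$ for all $t\geq0$.
\end{defn}

We assume this from now on. No invariant volume is required. Let $\nu$ be the
continuous one form with $\nu(V)=1$ that vanishes on $E_s\oplus E_u$.

By the flow box theorem and compactness, there are $\delta>0$ and a finite
smooth partition of unity $(\psi_l)$ on $X$ such that each set
$\bigcup_{0\leq t\leq\delta}\phi_t(\supp\psi_l)$ lies in a chart where
$V=\partial/\partial x_1$. We fix these data, together with a function
\[
\chi\in C_0^\infty\big((0,\delta)\big),\qquad\chi\geq0,\qquad\int\chi(t)\,dt=1 .
\]

\section{Transfer operator and dynamics in phase space}\label{sec:phase}

\subsection{The transfer operator and its resolvent}

The \textbf{transfer operator} is $\M_tu:=u\circ\phi_{-t}=e^{-it\widehat{H}}u$,
with generator $\widehat{H}:=-iV$. It is a strongly continuous group on each
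Sobolev space $H^m(X)$, so its norm there grows at most exponentially. In
particular $\|\M_t\|_{L^2}\leq e^{C_0|t|}$ with
$C_0:=\frac12\sup|\operatorname{div}V|$. The resolvent
\begin{equation}\label{eq:R}
R(z):=(\widehat{H}-z)^{-1}=i\int_0^\infty e^{izt}\M_t\,dt
\end{equation}
is holomorphic on $L^2(X)$ for $\Im z>C_0$, and it preserves $H^m(X)$ when
$\Im z$ is large enough, depending on $m$.

The flow lifts to the flow
$M_t(x,\xi):=\big(\phi_t(x),{}^{\mathrm t}(D_x\phi_t)^{-1}\xi\big)$ on $T^*X$.
Being linear in the fibers, it extends to the compact manifold $\TX$ obtained
by adding a sphere at infinity to each fiber.

\subsection{Rules of the pseudodifferential calculus}

Write $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. By a symbol of order $m$ we mean
an element of $\langle\xi\rangle^mC^\infty(\TX)$. Let $\Psi^m$ be the class of
semiclassical pseudodifferential operators of order $m$, with parameter
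$h\to0$. An operator $Q\in\Psi^m$ maps $H^{m'+m}$ to $H^{m'}$ for all $m'$. It
has a principal symbol $\sigma(Q)$ and a closed wavefront set
$\WF(Q)\subset\TX$. We call $Q$ \textbf{negligible} if its kernel is
$O(h^\infty)$ in $C^\infty(X\times X)$. We use the following textbook facts
\cite[Appendix~E]{DZbook}, \cite[Chapters 9 and 14]{Zw}.

\begin{description}
\item[(P1)] There is a linear quantization $\Op$ with $\Op(1)=1$,
$\sigma(\Op(a))=a$ and $\WF(\Op(a))\subset\supp a$. Under composition, orders
add, principal symbols multiply, and $\WF(QQ')\subset\WF(Q)\cap\WF(Q')$. If
$\WF(Q)=\emptyset$ then $Q$ is negligible. If $a/\langle\xi\rangle^m$ is smooth
and positive on $\TX$, then for $h$ small $\Op(a)$ has an inverse in
$\Psi^{-m}$, with principal symbol $1/a$.

\item[(P2)] If $Q\in\Psi^0$ then $\|Q\|_{L^2}\leq\sup|\sigma(Q)|+o(1)$.

\item[(P3)] (Change of variables.) If $Q\in\Psi^m$ then $\M_{-t}Q\M_t$ belongs
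to $\Psi^m$, uniformly for bounded $t$. Its principal symbol is
$\sigma(Q)\circ M_t$ and its wavefront set is $M_{-t}(\WF(Q))$.

\item[(P4)] (Local form.) Let $Q\in\Psi^m$, and let $\psi,\psi'$ be cutoff
functions in a chart, with $\psi'=1$ near $\supp\psi$. Then $\psi Q(1-\psi')$
is negligible, and $\psi Q\psi'$ has kernel
\[
(2\pi h)^{-n}\int e^{i(x-y)\cdot\xi/h}q(y,\xi;h)\,d\xi .
\]
Here $q$ vanishes for $y\notin\supp\psi'$,
$q=\psi\,\sigma(Q)+O(h\langle\xi\rangle^{m-1})$, and
$q=O(h^\infty\langle\xi\rangle^{-\infty})$ outside any neighborhood of
$\WF(Q)$.
\end{description}

\subsection{Three regions in phase space}

Let $E_s^*$ and $E_u^*$ be the annihilators of $\mathbb{R}V\oplus E_s$ and
$\mathbb{R}V\oplus E_u$. Every covector has a unique decomposition
\[
\xi=p\,\nu+\xi_s+\xi_u,\qquad p:=\xi(V),\quad\xi_s\in E_s^*,\quad\xi_u\in E_u^* .
\]
The flow $M_t$ preserves $p$ and commutes with the decomposition. By duality,
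after increasing $c$,
\begin{equation}\label{eq:hyp}
|M_t\xi_s|\leq ce^{-\theta t}|\xi_s|,\qquad
|M_{-t}\xi_u|\leq ce^{-\theta t}|\xi_u|,\qquad t\geq0 .
\end{equation}
For $0<\eps\leq1$ put
\[
\rho_0:=\langle p\rangle,\qquad\rho_s:=|\xi_s|/\eps,\qquad\rho_u:=|\xi_u|/\eps,
\qquad\rho:=\max(\rho_0,\rho_s,\rho_u)\geq1 .
\]
After division by $\langle\xi\rangle$ these functions extend continuously to
$\TX$, and $\rho/\langle\xi\rangle$ is positive there. The three sets
\[
\Omega_j:=\{\rho_j/\rho>1/2\},\qquad j\in\{0,s,u\},
\]
therefore form an open cover of $\TX$. The next lemma is our only use of
hyperbolicity. Its constants do not depend on $\eps$.

\begin{lem}\label{lem:dyn}
For $t\geq0$ we have
\begin{equation}\label{eq:dyn}
\frac{\rho}{\rho\circ M_{-t}}\leq2ce^{-\theta t}\ \text{ on }\Omega_s,\qquad
\frac{\rho}{\rho\circ M_{t}}\leq2ce^{-\theta t}\ \text{ on }\Omega_u,\qquad
\frac{\rho}{\rho\circ M_{t}}\leq2\ \text{ on }\Omega_0 .
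\end{equation}
If moreover $4c^2e^{-\theta t}\leq1$, then
$M_t(\Omega_u\cup\Omega_0)\cap\Omega_s=\emptyset$.
\end{lem}

\begin{proof}
By continuity it is enough to consider points of $T^*X$. On $\Omega_u$,
(\ref{eq:hyp}) gives
$\rho<2\rho_u\leq2ce^{-\theta t}\rho_u\circ M_t\leq2ce^{-\theta t}\rho\circ M_t$.
The case of $\Omega_s$ is symmetric, and on $\Omega_0$ we have
$\rho<2\rho_0=2\rho_0\circ M_t$. In particular $\rho\leq2c\,\rho\circ M_t$ on
$\Omega_u\cup\Omega_0$, so on this set
\[
\rho_s\circ M_t\leq ce^{-\theta t}\rho\leq2c^2e^{-\theta t}\rho\circ M_t
\leq\tfrac12\,\rho\circ M_t .\qedhere
\]
\end{proof}

\section{Ruelle resonances}\label{sec:res}

\subsection{Two Sobolev norms and a partition of unity}

Let $k\geq1$ be an integer. Approximating the positive continuous function
$(\rho/\langle\xi\rangle)^k$ on $\TX$ by a smooth one, we find a symbol $w$ of
order $k$ with
\begin{equation}\label{eq:w}
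\tfrac12\rho^k\leq w\leq2\rho^k .
\end{equation}
Put $W:=\Op(w)$. For $h$ small, $W$ is invertible by (P1), and
$\|W^{-1}\|_{L^2}\leq3$ by (P2). We denote by $\Hc_\pm$ the \emph{usual}
Sobolev spaces $H^{\pm k}(X)$, with the Hilbert norms
\[
\|u\|_\pm:=\|W^{\pm1}u\|_{L^2} .
\]
The corresponding operator norms are also written $\|\cdot\|_\pm$.

Let $\pi_0+\pi_s+\pi_u=1$ be a smooth partition of unity on $\TX$, with
$0\leq\pi_j\leq1$ and $\supp\pi_j\subset\Omega_j$. With $\Pi_j:=\Op(\pi_j)$ we
have
\[
\Pi_0+\Pi_s+\Pi_u=1,\qquad\WF(\Pi_j)\subset\Omega_j .
\]

\paragraph{Convention:}
The symbols $w$ and $\pi_j$ depend on $\eps$ but not on $h$. The words ``$h$
small'' and the remainders $o(1)$ and $O(h^\infty)$ may depend on $\eps$, and
never on the spectral parameter $z$. Constants denoted by $C$ are
\emph{independent} of $\eps$, $h$ and $z$.

\subsection{Main results}

The first theorem is known \cite{BL,FS}. It will come out of the proof of the
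second one.

\begin{thm}\label{thm:cont}
\textbf{``Meromorphic continuation''.} The family
$R(z):C^\infty(X)\to\mathcal{D}'(X)$ continues meromorphically from
$\Im z>C_0$ to $\mathbb{C}$, with residues of finite rank.
\end{thm}

The poles are the \textbf{Ruelle resonances}. We denote their set by
$\mathrm{Res}(\widehat{H})$ and count each of them with
\textbf{multiplicity} equal to the rank of the residue.

\begin{thm}\label{thm:main}
\textbf{``Upper bound for the number of resonances''.} For every $\beta>0$, as
$\omega\to\pm\infty$,
\begin{equation}\label{eq:main}
N_\beta(\omega):=\sharp\big\{\lambda\in\mathrm{Res}(\widehat{H}):\
|\Re\lambda-\omega|\leq1,\ \Im\lambda>-\beta\big\}=o\big(|\omega|^{n-1}\big).
\end{equation}
Consequently, for every $E\in\mathbb{R}\setminus\{0\}$, as $\alpha\to+\infty$,
\begin{equation}\label{eq:FS}
\sharp\big\{\lambda\in\mathrm{Res}(\widehat{H}):\
|\Re\lambda-E\alpha|\leq\sqrt{\alpha},\ \Im\lambda>-\beta\big\}
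=o\big(\alpha^{n-1/2}\big).
\end{equation}
\end{thm}

\paragraph{Remarks:}
\begin{itemize}
\item Estimate (\ref{eq:FS}) is the main theorem of \cite{FS}. There the
resonances are defined as eigenvalues of $\widehat{H}$ on an anisotropic space,
with their algebraic multiplicities. This gives the same count. Indeed
$C^\infty(X)$ is dense in that space, and for $\Im z\gg1$ its resolvent agrees
with (\ref{eq:R}) on $C^\infty(X)$. By analytic continuation our residue is
minus the spectral projector restricted to $C^\infty(X)$, and by density the
two have the same rank.
\item Only the continuity of the Anosov splitting is used.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:cont} on the continuation of the resolvent}

\subsubsection{Idea of the proof and choice of the parameters}

We replace $\widehat{H}-z$ by $1-A(z)$, where $A(z)$ is an average of
$e^{izt}\M_t$ over times close to a large $T$. There are three steps.
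\begin{enumerate}
\item The operator $A(z)$ lowers the frequency of what arrives in $\Omega_s$,
so it contracts there in $\Hc_+$. It raises the frequency of what starts in
$\Omega_u$, so it contracts there in $\Hc_-$. Nothing enters $\Omega_s$ from
the other two regions.
\item On $\Omega_0$ the time average cuts off the frequency along the flow, and
$A(z)$ is Hilbert--Schmidt.
\item The equation $(1-A(z))u=g$ is thus triangular up to Hilbert--Schmidt
terms. We solve for the stable part in $\Hc_+$, then for the rest in $\Hc_-$.
\end{enumerate}

Let $B>0$ be given. Fix $k$ with $k\theta>B+C_0$, and then $T>0$ such that for
all $t\geq T$,
\begin{equation}\label{eq:T}
4(2c)^ke^{(B+C_0-k\theta)t}\leq\tfrac14,\qquad
2^{k+2}e^{-t}\leq\tfrac18,\qquad4c^2e^{-\theta t}\leq1 .
\end{equation}
Neither $k$ nor $T$ depends on $\eps$. The constants $C$ may depend on $B$, $k$
and $T$. Define
\[
A(z):=\int\chi(t-T)\,e^{izt}\M_t\,dt .
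\]
This is an entire family of bounded operators on each Sobolev space.

\subsubsection{The stable and unstable regions}

\begin{lem}\label{lem:A}
For $h$ small and $\Im z\geq-B$,
\begin{equation}\label{eq:contr}
\|\Pi_sA(z)\|_+\leq\tfrac12,\qquad\|A(z)\Pi_u\|_-\leq\tfrac12,
\end{equation}
and the operator $S(z):=\Pi_sA(z)(1-\Pi_s):\Hc_-\to\Hc_+$ has Hilbert--Schmidt
norm $O(h^\infty)$. If $\Im z\geq C_0+1$, then also
$\|A(z)\Pi_0\|_-\leq\frac15$.
\end{lem}

\begin{proof}
Let $T\leq t\leq T+\delta$ and $j\in\{u,0\}$. Write
\[
W\Pi_s\M_tW^{-1}=\big[W\Pi_s\,\M_tW^{-1}\M_{-t}\big]\M_t,\qquad
W^{-1}\M_t\Pi_jW=\M_t\big[\M_{-t}W^{-1}\M_t\,\Pi_jW\big].
\]
By (P1) and (P3) the operators in brackets belong to $\Psi^0$, with principal
symbols $\pi_sw/(w\circ M_{-t})$ and $\pi_jw/(w\circ M_t)$. From
(\ref{eq:dyn}), (\ref{eq:w}) and (P2) we get, uniformly in $t$,
\[
\|\Pi_s\M_t\|_+,\ \|\M_t\Pi_u\|_-\leq4(2c)^ke^{(C_0-k\theta)t}+o(1),\qquad
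\|\M_t\Pi_0\|_-\leq2^{k+2}e^{C_0t}+o(1).
\]
Multiply by $\chi(t-T)e^{-t\Im z}$, integrate and use (\ref{eq:T}). This gives
the three norm bounds. Finally
\[
W\Pi_s\M_t(1-\Pi_s)W=\M_t\big[\M_{-t}W\Pi_s\M_t\,(\Pi_u+\Pi_0)W\big].
\]
The wavefront set of the bracket lies in
$M_{-t}(\Omega_s)\cap(\Omega_u\cup\Omega_0)$, which is empty by
Lemma~\ref{lem:dyn}. So the bracket is negligible, and $WS(z)W$ has
Hilbert--Schmidt norm $O(h^\infty)$ on $L^2$.
\end{proof}

\subsubsection{The neutral region}

\begin{lem}\label{lem:HS}
For $h$ small and $\Im z\geq-B$, the operator $A(z)\Pi_0$ is Hilbert--Schmidt
on $\Hc_-$, and
\[
\|A(z)\Pi_0\|_{\HS}^2\leq C\eps^{n-1}h^{1-n}\langle h\Re z\rangle^{2k+n-1}.
\]
\end{lem}

\begin{proof}
We must bound the Hilbert--Schmidt norm on $L^2$ of
\[
W^{-1}A(z)\Pi_0W=e^{izT}W^{-1}\M_T\,G(z)Q,\qquad
G(z):=\int\chi(t)e^{izt}\M_t\,dt,\quad Q:=\Pi_0W .
\]
The operators $e^{izT}W^{-1}\M_T$ and $G(z)$ have norm at most $C$ on $L^2$. By
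(P4) it suffices, up to $O(h^\infty)$, to treat $G(z)\psi Q\psi'$, where $\psi$
is one of the functions $\psi_l$ of Section~\ref{sec:anosov}. We work in the
corresponding chart, in which $p=\xi_1$.

For $0\leq t\leq\delta$, the operator $\M_t$ acts on functions supported in
$\supp\psi$ as the translation by $t$ in $x_1$. Hence $G(z)$ acts on them as a
Fourier multiplier, and $G(z)\psi Q\psi'$ has kernel
\[
(2\pi h)^{-n}\int e^{i(x-y)\cdot\xi/h}\,\widetilde\chi(\xi_1/h-z)\,q(y,\xi;h)\,d\xi,
\qquad\widetilde\chi(\zeta):=\int\chi(t)e^{-i\zeta t}dt ,
\]
with $q$ as in (P4). Since $\chi\in C_0^\infty((0,\delta))$, we have
$|\widetilde\chi(\zeta)|\leq C_N\langle\Re\zeta\rangle^{-N}$ for every $N$,
uniformly in $\Im\zeta\leq B$. Plancherel's formula in $x$ gives
\begin{equation}\label{eq:Pl}
\|G(z)\psi Q\psi'\|_{\HS}^2\leq
Ch^{-n}\iint|\widetilde\chi(\xi_1/h-z)|^2\,|q(y,\xi;h)|^2\,dy\,d\xi .
\end{equation}
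Outside $\Omega_0$ we have $q=O(h^\infty\langle\xi\rangle^{-\infty})$, which
contributes $O(h^\infty)$. On $\Omega_0$ we have $\rho<2\langle\xi_1\rangle$,
and therefore
\[
|\xi-\xi_1\nu(y)|\leq|\xi_s|+|\xi_u|<4\eps\langle\xi_1\rangle,\qquad
w\leq2^{k+1}\langle\xi_1\rangle^k .
\]
So on $\Omega_0$, for given $(y,\xi_1)$, the point $(\xi_2,\dots,\xi_n)$ stays
in a ball of radius $C\eps\langle\xi_1\rangle$. Also
$\langle\xi\rangle\leq C\langle\xi_1\rangle$ there, so that
$|q|\leq C\langle\xi_1\rangle^k$ for $h$ small. The contribution of $\Omega_0$
to (\ref{eq:Pl}) is thus at most
\[
C\eps^{n-1}h^{-n}\int|\widetilde\chi(\xi_1/h-z)|^2\langle\xi_1\rangle^{2k+n-1}d\xi_1 .
\]
Substitute $\xi_1=h(\Re z+\tau)$, and use
$\langle\xi_1\rangle\leq2\langle h\Re z\rangle\langle\tau\rangle$ and the decay
of $\widetilde\chi$. This gives the stated bound, which absorbs the terms
$O(h^\infty)$ when $h$ is small.
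\end{proof}

\subsubsection{Reduction to a Hilbert--Schmidt operator}

\begin{prop}\label{prop:K}
For $h$ small there are holomorphic families, on $\Im z>-B$, of
Hilbert--Schmidt operators $K(z):\Hc_-\to\Hc_-$ and of bounded operators
$J(z):\Hc_+\to\Hc_-$ such that
\begin{align}
\|K(z)\|_{\HS}^2&\leq C\eps^{n-1}h^{1-n}\langle h\Re z\rangle^{2k+n-1},
\label{eq:K1}\\
\|K(z)\|_-&\leq\tfrac12\qquad\text{for }\Im z\geq C_0+1,\label{eq:K2}\\
R(z)f&=(1-K(z))^{-1}J(z)f\qquad\text{for }f\in C^\infty(X),\ \Im z\gg1 .
\label{eq:K3}
\end{align}
\end{prop}

\begin{proof}
Take $\Im z$ so large that $u:=R(z)f$ belongs to $\Hc_+$. By (\ref{eq:R}),
\[
u-e^{izt}\M_tu=i\int_0^te^{izt'}\M_{t'}f\,dt' .
\]
Averaging against $\chi(t-T)$ gives
\[
u=Au+Ff,\qquad F(z):=i\int\chi(t-T)\int_0^te^{izt'}\M_{t'}\,dt'\,dt ,
\]
where $F(z)$ is an entire family of bounded operators on $\Hc_+$. We read this
equation in two ways. First we apply $\Pi_s$ to it, and then we insert
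$1=\Pi_u+\Pi_0+\Pi_s$ in it:
\begin{align*}
(1-\Pi_sA)\,\Pi_su&=Su+\Pi_sFf,\\
(1-A\Pi_u)\,u&=A\Pi_0u+A\,\Pi_su+Ff .
\end{align*}
By (\ref{eq:contr}), $1-\Pi_sA$ is invertible on $\Hc_+$ and $1-A\Pi_u$ is
invertible on $\Hc_-$ in the whole half plane $\Im z>-B$. Both inverses are
holomorphic and have norm at most $2$. Solve the first equation for $\Pi_su$
and substitute in the second. We obtain $u=Ku+Jf$ with
\begin{equation}\label{eq:defK}
\boxed{\begin{aligned}
K&:=(1-A\Pi_u)^{-1}\big[A\Pi_0+A(1-\Pi_sA)^{-1}S\big],\\
J&:=(1-A\Pi_u)^{-1}\big[1+A(1-\Pi_sA)^{-1}\Pi_s\big]F .
\end{aligned}}
\end{equation}
These formulas define holomorphic families of bounded operators for
$\Im z>-B$. Indeed $S$ maps $\Hc_-$ to $\Hc_+$, while $1$ and $A$ map $\Hc_+$
to $\Hc_-$ with norm at most $C$, because $\|W^{-1}\|_{L^2}\leq3$. By
Lemma~\ref{lem:A},
\[
\|K\|\leq2\|A\Pi_0\|+O(h^\infty),
\]
both for the operator norm and for the Hilbert--Schmidt norm on $\Hc_-$. Now
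Lemma~\ref{lem:HS} gives (\ref{eq:K1}), and Lemma~\ref{lem:A} gives
(\ref{eq:K2}), hence also (\ref{eq:K3}). Since $K(z)$ is locally bounded in the
Hilbert--Schmidt norm, Cauchy's estimates show that it is holomorphic for that
norm as well.
\end{proof}

The operator $K(z)^2$ is of trace class, so we can define
\[
D(z):=\det\big(1-K(z)^2\big),\qquad\Im z>-B .
\]
This function is holomorphic, and it is not identically zero by (\ref{eq:K2}).
By (\ref{eq:K3}), $R=(1-K^2)^{-1}(1+K)J$ for $\Im z\gg1$.
Lemma~\ref{lem:mult} of the appendix shows that the right hand side is
meromorphic on $\Im z>-B$, and that
\begin{equation}\label{eq:mult}
\operatorname{rank}\big(\text{residue of $R$ at }\lambda\big)\leq
\text{order of vanishing of $D$ at }\lambda .
\end{equation}
As $B$ is arbitrary, Theorem~\ref{thm:cont} follows (take $\eps=1$ and any
small $h$). By uniqueness of analytic continuation, the left hand side of
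(\ref{eq:mult}) does not depend on any of our choices, and there is no
resonance with $\Im\lambda>C_0$.\qed

\subsection{Proof of Theorem \ref{thm:main} on the number of resonances}

Given $\beta>0$, put
\[
r:=C_0+\beta+2,\qquad B:=2r,\qquad z_0:=\omega+i(C_0+1),\qquad h:=1/|\omega| .
\]
Fix $\eps\in(0,1]$ and take $|\omega|$ large. The resonances counted by
$N_\beta(\omega)$ lie in the disk $|z-z_0|\leq r$. The disk $|z-z_0|\leq2r$ is
contained in $\Im z>-B$, and on it $|h\Re z|\leq2$. On this larger disk,
(\ref{eq:K1}) and (\ref{eq:det}) give
\[
\log|D(z)|\leq\|K(z)^2\|_{\mathrm{Tr}}\leq\|K(z)\|_{\HS}^2
\leq C\eps^{n-1}|\omega|^{n-1}.
\]
At the center we have $1/D=\det\big(1+K^2(1-K^2)^{-1}\big)$, and
$\|(1-K^2)^{-1}\|_-\leq\frac43$ by (\ref{eq:K2}). Therefore
\[
-\log|D(z_0)|\leq\tfrac43\|K(z_0)\|_{\HS}^2\leq C\eps^{n-1}|\omega|^{n-1}.
\]
By (\ref{eq:mult}) and Jensen's formula,
\[
N_\beta(\omega)\log2\leq\max_{|z-z_0|=2r}\log|D(z)|-\log|D(z_0)|
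\leq C\eps^{n-1}|\omega|^{n-1}.
\]
Thus $\limsup_{|\omega|\to\infty}|\omega|^{1-n}N_\beta(\omega)\leq C\eps^{n-1}$,
with $C$ independent of $\eps$. Letting $\eps\to0$ proves (\ref{eq:main}).

The interval $[E\alpha-\sqrt\alpha,E\alpha+\sqrt\alpha]$ is covered by at most
$\sqrt\alpha+1$ intervals $[\omega-1,\omega+1]$, all with
$\omega=E\alpha+O(\sqrt\alpha)$. Summing (\ref{eq:main}) over them gives
(\ref{eq:FS}).\qed

\appendix

\section{Some facts on Fredholm determinants}

For trace class operators $L$ on a Hilbert space $\Hc$, the determinant
$\det(1-L)$ has the following standard properties \cite[Chapter~3]{Si}. It is
multiplicative and depends holomorphically on $L$. If it is nonzero then $1-L$
is invertible, and if it is zero then $1-L$ has a nontrivial kernel. Moreover
\begin{equation}\label{eq:det}
|\det(1-L)|\leq\exp\|L\|_{\mathrm{Tr}} .
\end{equation}
The next lemma is an elementary case of the theory of Gohberg and Sigal
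\cite{GS}.

\begin{lem}\label{lem:mult}
Let $L(z)$ be a holomorphic family of trace class operators on $\Hc$ near
$\lambda\in\mathbb{C}$, and suppose that $\det(1-L(z))$ vanishes to finite
order $m\geq0$ at $\lambda$. Let $P(z):\Hc\to\Hc$ and $Q(z):\Hc'\to\Hc$ be
holomorphic families of bounded operators, where $\Hc'$ is a Hilbert space.
Then $P(1-L)^{-1}Q$ is meromorphic near $\lambda$, and its residue has rank at
most $m$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$ the family is holomorphic. If $m\geq1$, let
$\Pi$ be the orthogonal projector onto a line in the kernel of $1-L(\lambda)$,
and put $Y(z):=1-\Pi+(z-\lambda)^{-1}\Pi$. Since $(1-L(\lambda))\Pi=0$, we have
$(1-L)Y=1-L_1$, where $L_1$ is a holomorphic family of trace class operators.
As $\det Y(z)=(z-\lambda)^{-1}$, the function $\det(1-L_1)$ vanishes to order
$m-1$. Also $PY=P_1+(z-\lambda)^{-1}P(\lambda)\Pi$ with $P_1$ holomorphic.
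Hence
\[
P(1-L)^{-1}Q=P_1(1-L_1)^{-1}Q+\frac{P(\lambda)\Pi}{z-\lambda}\,(1-L_1)^{-1}Q .
\]
By induction both terms are meromorphic, and the residue of the first has rank
at most $m-1$. The second takes its values in the range of $P(\lambda)\Pi$, so
its residue has rank at most $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} V.~Baladi and M.~Tsujii. Anisotropic H\"older and Sobolev spaces
for hyperbolic diffeomorphisms. \emph{Ann. Inst. Fourier} 57 (2007), 127--154.

\bibitem{BKL} M.~Blank, G.~Keller and C.~Liverani. Ruelle--Perron--Frobenius
spectrum for Anosov maps. \emph{Nonlinearity} 15 (2002), 1905--1973.

\bibitem{BL} O.~Butterley and C.~Liverani. Smooth Anosov flows: correlation
spectra and stability. \emph{J. Mod. Dyn.} 1 (2007), 301--322.

\bibitem{DDZ} K.~Datchev, S.~Dyatlov and M.~Zworski. Sharp polynomial bounds on
the number of Pollicott--Ruelle resonances. \emph{Ergodic Theory Dynam.
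Systems} 34 (2014), 1168--1183.

\bibitem{DZ} S.~Dyatlov and M.~Zworski. Dynamical zeta functions for Anosov
flows via microlocal analysis. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016),
543--577.

\bibitem{DZbook} S.~Dyatlov and M.~Zworski. \emph{Mathematical theory of
scattering resonances}. Graduate Studies in Mathematics 200, AMS, 2019.

\bibitem{FRS} F.~Faure, N.~Roy and J.~Sj\"ostrand. Semi-classical approach for
Anosov diffeomorphisms and Ruelle resonances. \emph{Open Math. J.} 1 (2008),
35--81.

\bibitem{FS} F.~Faure and J.~Sj\"ostrand. Upper bound on the density of Ruelle
resonances for Anosov flows. \emph{Comm. Math. Phys.} 308 (2011), 325--364.
arXiv:1003.0513.

\bibitem{FT} F.~Faure and M.~Tsujii. Fractal Weyl law for the Ruelle spectrum
of Anosov flows. \emph{Ann. H. Lebesgue} 6 (2023). arXiv:1706.09307.

\bibitem{GS} I.~Gohberg and E.~Sigal. An operator generalization of the
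logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR-Sb.}
13 (1971), 603--625.

\bibitem{GGHW} Y.~Guedes Bonthonneau, C.~Guillarmou, J.~Hilgert and T.~Weich.
Ruelle--Taylor resonances of Anosov actions. \emph{J. Eur. Math. Soc.} 27
(2025), 3085--3147.

\bibitem{GBL} Y.~Guedes Bonthonneau and T.~Lefeuvre. Radial source estimates in
H\"older--Zygmund spaces for hyperbolic dynamics. arXiv:2011.06403.

\bibitem{JT} L.~Jin and Z.~Tao. Counting Pollicott--Ruelle resonances for
Axiom~A flows. arXiv:2306.02297.

\bibitem{Po} M.~Pollicott. On the rate of mixing of Axiom A flows.
\emph{Invent. Math.} 81 (1985), 413--426.

\bibitem{Ru} D.~Ruelle. Resonances of chaotic dynamical systems. \emph{Phys.
Rev. Lett.} 56 (1986), 405--407.

\bibitem{Si} B.~Simon. \emph{Trace ideals and their applications}, second
edition. AMS, 2005.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. Graduate Studies in
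Mathematics 138, AMS, 2012.

\end{thebibliography}

\end{document}
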